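# SUPER-WEYL COCYCLE IN d=6 AND SUPERCONFORMAL-INVARIANT OPERATOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every anomaly polynomial, the super-Weyl cocycle of off-shell $d=6$, $N=(1,0)$ conformal supergravity is shown to exist and to be unique up to local counterterms. Its Euler coefficient is computed from the consistency condition. The superconformal-invariant operator is determined, and cocycles of Liouville form are shown to be trivial.

## 1. Introduction.

Karakhanyan, Manvelyan and Mkrtchyan [1] brought the bosonic Weyl cocycle in $d=4$ and $d=6$ to the Liouville form
$$S=\int d^dx\sqrt g\,\big(\tfrac12\sigma\Delta_d\sigma+\sigma A\big),\tag{1.1}$$
where $\Delta_d$ is a conformally invariant operator and $A$ is the anomaly. Manvelyan [2] gave a supersymmetric version in $d=4$, for non-minimal supergravity and a linear superfield parameter.

Four dimensions are now well understood. The cocycles are known in minimal [3] and non-minimal [4] supergravity, and they have a quadratic form for $N=1$ [5] and $N=2$ [6]. A uniform treatment of $d=2,4$ is given in [7], and a Chern–Simons description in [8].

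Much less is known in $d=6$. The multiplet of anomalous currents was studied in [9]. The two invariants of $(1,0)$ conformal supergravity were constructed in [10], where the anomaly itself was left for future work. The 't Hooft anomalies are encoded in
$$I=\tfrac1{4!}\big(\alpha\,c_2^2+\beta\,c_2p_1+\gamma\,p_1^2+\delta\,p_2\big),\tag{1.2}$$
where $c_2$ refers to the R-symmetry. Córdova, Dumitrescu and Intriligator [11] found that the Euler anomaly is
$$a=\tfrac{16}7(\alpha-\beta+\gamma)+\tfrac67\delta .\tag{1.3}$$
They assumed a universal linear relation and fixed its coefficients from the tensor branch and a free field. To our knowledge, no supersymmetric solution of the consistency conditions containing the Euler density has been obtained in $d=6$.

We use the superspace descent of Bonora, Pasti and Tonin [12]. Let $\omega$ be the Lorentz and $SU(2)$ connection on $M^{6|8}$, with curvature $R$ and ghost $c$. The super-Weyl ghost $\sigma$ is an *unconstrained* scalar superfield. Let $s$ be the BRST operator and $s_W$ its super-Weyl part, and put $\tilde d=d+s$. The connection $\tilde\omega=\omega+c$ has curvature $\tilde R=R+s_W\omega$, and its Chern–Simons form obeys $\tilde d\,CS=I(\tilde R)$.

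The right-hand side does not vanish in superspace. A *cocycle with anomaly polynomial* $I$ is therefore a form
$$\Omega=CS(\tilde\omega)-Z,\qquad \tilde dZ=I(\tilde R),\tag{1.4}$$
where $Z$ is local, covariant and of total degree 7. Write $\Omega_n^k$ for the part of form degree $n$ and ghost number $k$, and $\xi$ for the ghost of superdiffeomorphisms. The anomaly is the integral over spacetime
$$\mathcal A=\int_{M_6}\big(\Omega_6^1+i_\xi\Omega_7^0\big).\tag{1.5}$$
It satisfies the Wess–Zumino condition for the whole gauge group, since conjugation by $e^{i_\xi}$ turns $\tilde d$ into the full BRST differential. Adding $\tilde d$ of a covariant form to $Z$ amounts to adding a local counterterm.

We prove three statements.

1. Equation (1.4) has a solution for every $I$, off shell and to all orders in the fields. It is unique up to counterterms.
2. Every solution obeys (1.3).
3. With an unconstrained parameter there is no non-trivial superspace analogue of (1.1). The only invariant operator of that type vanishes on conformally flat superspace.

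The first proof starts from spinorial cohomology [13]. It then restricts to a single pure spinor, as in the holomorphic twist [14], and ends with a weight count like that of Gelfand and Fuks [15]. The second proof uses transgression of the conformal connection, as in [8] and in the bosonic Euler descent of [16].

## 2. Supercocycle

We first recall $SU(2)$ superspace [10,17]. We use complex coefficients and structure group $L=SL(4)\times SL(2)$; real solutions are obtained by taking real parts. The indices are $\alpha=(1,A)$, with $A=2,3,4$, and $i=\pm$. The vielbein consists of commuting one-forms $\lambda^\alpha_i$ of dimension $-\frac12$ and anticommuting one-forms $E^{\alpha\beta}=-E^{\beta\alpha}$ of dimension $-1$.

Let $\mathcal T$ be the algebra generated by the dimension-one superfields
$$W^{(\alpha\beta)},\qquad N_{(\alpha\beta)},\qquad C^{(ij)}_{[\alpha\beta]}$$
and their covariant derivatives. We need four standard facts.

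**(a)** The dimension-zero torsion is $\varepsilon^{ij}\lambda_i^\alpha\lambda_j^\beta$, and there is no torsion of dimension $\frac12$. All other components of torsion and curvature lie in $\mathcal T$.

**(b)** The derivative $Q=\mathcal D_1^+$ satisfies
$$Q^2=r^mG_m,\qquad G_m=(M_1{}^A,\ J^{++}),\qquad r^m\propto(C^{++}_{1A},\ N_{11}),\tag{2.1}$$
with non-zero constants. Here $M$ and $J$ are the Lorentz and isospin generators.

**(c)** The super-Weyl variations are, with $k_1k_2\ne0$,
$$\delta W=\sigma W,\qquad \delta N_{\alpha\beta}=\sigma N_{\alpha\beta}+k_1\mathcal D^i_{(\alpha}\mathcal D_{\beta)i}\sigma,\qquad \delta C^{ij}_{\alpha\beta}=\sigma C^{ij}_{\alpha\beta}+k_2\mathcal D^{(i}_{[\alpha}\mathcal D^{j)}_{\beta]}\sigma .\tag{2.2}$$

**(d)** The geometry is that of conformal superspace with an unconstrained compensator $e^\varphi$, in the gauge where $\varphi$ and the dilatation connection vanish. Both multiplets are off shell. Hence $\mathcal T$ is the free graded-commutative algebra on the space $T$ of linearised covariant superfields. The flat derivatives $D,\partial$ act on $T$, and there is an exact sequence
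$$0\to T_W\to T\to\mathcal J_+\to0.\tag{2.3}$$

Here $T_W$ is spanned by the $x$-derivatives of the following fields:

| dimension | fields |
|---|---|
| $1$ | $W^{\alpha\beta}$ |
| $3/2$ | $X^{\alpha i}$, $X^{i\,\alpha\beta}_\gamma$ |
| $2$ | $Y$, $Y_\alpha{}^{\beta\,ij}$, $Y_{\alpha\beta}{}^{\gamma\delta}$ |

All of them are irreducible. The constraint on $W$ says that
$$D^+_\alpha D^+_\beta W^{\gamma\delta}\propto\delta^{(\gamma}_{[\alpha}Y_{\beta]}{}^{\delta)++}\tag{2.4}$$
with a non-zero constant.

To describe $\mathcal J_+$, let $\mathcal J$ be the span of all flat derivatives of $\varphi$. Then $\mathcal J_+\subset\mathcal J$ is spanned by the commutators $[D,D]\varphi$, which are the images of $N$ and $C$, and by all derivatives of dimension at least $\frac32$.

We take $\omega$ from conformal superspace in the gauge (d). Other conventions shift $\omega$ by $E$ times a tensor. This changes $CS$ by a covariant form plus an exact one.

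Let $\mathcal C^k$ be the space of $L$-invariant polynomials in $E,\lambda$ of total dimension zero, with coefficients built from $\mathcal T$ and from $k$ factors of $\sigma$ or its covariant derivatives. The covariant forms in (1.4) are the elements of $\mathcal C=\bigoplus_k\mathcal C^k$. The form $I(\tilde R)$ is a closed element of total degree 8. We shall show that $\mathcal C$ has no cohomology in degrees 7 and 8.

**The flat torsion.** A $(p,q)$-form has degree $p$ in $E$ and $q$ in $\lambda$. Consider the algebraic differential $tE^{\alpha\beta}=\varepsilon^{ij}\lambda^\alpha_i\lambda^\beta_j$. These six quadrics generate the ideal of the smooth variety
$$\mathcal P=\mathbb P^3\times\mathbb P^1\subset\mathbb P^7,$$
which has codimension three.

At $\lambda=v\otimes u$, the combinations of the quadrics with vanishing differential form the space $\Lambda^2(v^\perp)$. They define the rank-three bundle $\mathcal N=\Omega^2_{\mathbb P^3}(2)$. Put $\mathcal E_{p,q}=\Lambda^p\mathcal N\otimes\mathcal O(q)$. For $p=0,1,2,3$ this is the exterior product of $\mathcal O_{\mathbb P^1}(q)$ with, respectively,
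$$\mathcal O(q),\qquad \Omega^2(q+2),\qquad \Omega^1(q),\qquad \mathcal O(q-2).$$
By Bott's formula [18], $H^j(\mathcal P,\mathcal E_{p,q})$ with $j>0$ is non-zero only in the following cases:

| $p$ | $0$ | $1$ | $1$ | $2$ | $2$ | $3$ |
|---|---|---|---|---|---|---|
| $q$ | $\le-4$ | $-2$ | $\le-4$ | $0$ | $\le-3$ | $\le-2$ |
| $j$ | $4$ | $3$ | $4$ | $1$ | $4$ | $4$ |

In every case
$$p+q+j\le5,\qquad q+2p\le4.\tag{2.5}$$

**Lemma 1** (compare [13]). *For $p+q\ge6$, the cohomology of $t$ in bidegree $(p,q)$ is $H^0(\mathcal P,\mathcal E_{p,q})$. In particular it vanishes for $p\ge4$.*

*Proof.* The differential preserves $m=q+2p\ge6$. At fixed $m$ we have the global sections of the Koszul complex $\Lambda^p\mathbb C^6\otimes\mathcal O(m-2p)$ on $\mathbb P^7$. All twists are at least $-6$, so these sheaves have no higher cohomology. The cohomology of $t$ is therefore the hypercohomology of this complex.

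The complex is exact off $\mathcal P$. Near a point of $\mathcal P$, three quadrics form a regular sequence and generate the other three. So the homology sheaves are $\mathcal E_{p,m-2p}$. By (2.5) they have no higher cohomology either. ∎

**Ghost number zero.** The next lemma is the main step.

**Lemma 2.** *$H^n(\mathcal C^0,d)=0$ for $n\ge7$.*

*Proof. Step 1.* The coefficient of a $(p,q)$-form has dimension $\Delta=p+q/2$. Filter by $\Delta$. By (a), the part of $d$ preserving $\Delta$ is $t$, and the part raising it by $\frac12$ is $\lambda^\alpha_i\mathcal D^i_\alpha$. By Lemma 1, in degrees $n\ge6$ the first page is the sum over $p\le3$ of the complexes
$$\mathcal S_p=\bigoplus_q\big(\mathcal T_{p+q/2}\otimes H^0(\mathcal P,\mathcal E_{p,q})\big)^L$$
with differential $\lambda\mathcal D$. It suffices to show that $H^n(\mathcal S_p)=0$ for $n\ge7$.

*Step 2.* Let $y\in\mathcal P$ be the point where only $\lambda^1_+$ is non-zero. There $\lambda\mathcal D=Q$. The stabiliser of $y$ is $L_0\ltimes U$, with $L_0$ reductive. The group $U$ is abelian and generated by the four $G_m$ of (2.1). It commutes with $Q$ and acts trivially on the fibre $\mathcal E_{p,q}|_y$.

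Introduce four anticommuting variables $\eta^m$ dual to the $G_m$. On $\Lambda(\eta)\otimes\mathcal T$ define
$$\mathbf D=Q+\eta^mG_m-r^m\frac{\partial}{\partial\eta^m}.\tag{2.6}$$
We have $G_mr^n=0$, because $r^mG_m$ is $U$-invariant and $U$ is abelian. We also have $Qr^m=0$, which is the $(0,3)$ Bianchi identity at $y$. Hence $\mathbf D^2=Q^2-r^mG_m=0$. Put
$$\mathcal K_p=\bigoplus_{q\in\mathbb Z}\big(\Lambda(\eta)\otimes\mathcal T_{p+q/2}\otimes\mathcal E_{p,q}|_y\big)^{L_0}.$$
An element with $j$ factors of $\eta$ is given degree $n=p+q+j$, which $\mathbf D$ raises by one.

Evaluation at $y$ identifies $\mathcal S_p$ with the subcomplex of $U$-invariant elements with $j=0$. Filter $\mathcal K_p$ by $q$. The leading differential $\eta^mG_m$ computes the Lie algebra cohomology of $U$. By Bott's theorem [18], the result is
$$\big(\mathcal T_{p+q/2}\otimes H^j(\mathcal P,\mathcal E_{p,q})\big)^L .$$
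The part with $j=0$ is $\mathcal S_p$. So by (2.5) the quotient $\mathcal K_p/\mathcal S_p$ has cohomology only in degrees at most 5. It follows that $H^n(\mathcal S_p)=H^n(\mathcal K_p)$ for $n\ge7$.

*Step 3.* Filter $\mathcal K_p$ by polynomial degree in the generators $V=\langle\eta\rangle\oplus T$. The filtration is finite in each degree. The leading part of $\mathbf D$ is linear: it is the flat $Q$ on $T$, together with $\eta^m\mapsto-r^m$. Its cohomology on the free algebra is the free algebra on $H(V)$.

To an element of $T$ with dimension $\Delta$ and isospin component $\tau$, assign the integer
$$e=3\tau-\Delta .$$
The $\eta^A$ have $\tau=0$, and the fourth variable $\eta^J$ has $\tau=-1$. Assign to them $e=3\tau+1$. Then $\mathbf D$ raises $e$ by one. Invariance under $L_0$ forces the total isospin of an element of $\mathcal K_p$ to be $q/2$. Its total weight is therefore
$$e=\tfrac32q-\big(p+\tfrac12q\big)+j=n-2p .\tag{2.7}$$
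We claim that $H(V)$ vanishes in weights $e\ge1$. Then (2.7) gives $H^n(\mathcal K_p)=0$ for $n>2p$, and the lemma follows because $p\le3$.

In $T_W$ we have $\Delta\ge1$ and $\tau\le1$. So the only elements with $e\ge1$ are the fifteen $Y_\alpha{}^{\beta++}$. By (2.4), the elements $Q(D_A^+W^{\gamma\delta})$ span
$$Y_A{}^{1++},\qquad Y_1{}^{A++},\qquad Y_A{}^{B++}-\delta_A^B\,Y_1{}^{1++}.$$
Since $Y_\alpha{}^{\beta++}$ is traceless, these give all fifteen components. Thus $H(T_W)$ vanishes for $e\ge1$.

The space $\mathcal J$ is free over the exterior algebra on $Q$, so it is acyclic. The quotient $\mathcal J/\mathcal J_+$ has the basis $\varphi$, $D^i_\alpha\varphi$, $\partial_{\alpha\beta}\varphi$. On it $Q$ maps $\varphi$ to $D_1^+\varphi$, maps $D^-_A\varphi$ to a non-zero multiple of $\partial_{1A}\varphi$, and kills the rest. Hence $H(\mathcal J_+)$ has the basis
$$QD_A^+\varphi\quad(e=2),\qquad QD_1^-\varphi\quad(e=-1),\qquad Q\partial_{AB}\varphi\quad(e=0).$$
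The first three classes are those of $C^{++}_{1A}$. By (2.1) they cancel against the $\eta^A$, which have $e=1$. The remaining generator $\eta^J$ has $e=-2$. With (2.3), this proves the claim. ∎

**Positive ghost number.** Write $\langle f\rangle=\int d^6x\,d^8\theta\,\mathrm{Ber}(E)\,f$. Let $\mathcal F^k$ be the space of functionals $\langle f\rangle$ in which $f$ is a covariant scalar of dimension 2 and degree $k$ in the ghost $\sigma$.

**Lemma 3.** *For $k\ge1$, $H^n(\mathcal C^k,d)$ is $\mathcal F^k$ if $n=6$ and zero otherwise.*

*Proof.* This is a covariant form of Spencer's resolution of the Berezinian [19]. Regard $\mathcal C^k$ as the antisymmetric part of the forms multilinear in $k$ ordinary parameters $\sigma_1,\dots,\sigma_k$. Filter by the number of graded-symmetrised derivatives acting on $\sigma_1$.

The leading differential is multiplication by $E\cdot\partial+\lambda\cdot D$, with commuting $\partial$ and anticommuting $D$. This Koszul complex has the single class $E^6D^8\sigma_1$, of form degree 6 and dimension $-2$. The cohomology is therefore concentrated in degree 6. It is labelled by a scalar coefficient $A$ of dimension 2.

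The same argument for a free scalar $f$ gives a closed six-form $E^6\mathcal D^8f+\cdots$. Its integral over $M_6$ is a local covariant linear functional of $f$, so by dimension it is a constant multiple of $\langle f\rangle$. Flat superspace shows that the constant is non-zero. The class labelled by $A$ thus integrates to $\langle\sigma_1A\rangle$, and this functional determines $A$. ∎

**Lemma 4.** *The sequence $H^6(\mathcal C^0)\xrightarrow{s}\mathcal F^1\xrightarrow{s}\mathcal F^2\to0$ is exact.*

*Proof.* The antisymmetrised products of two, three and four spinor derivatives decompose under $L$ as
$$(6,3)+(10,1),\qquad(\bar4,4)+(20,2),\qquad(1,5)+(15,3)+(20',1).$$
By (d), $\mathcal T$ therefore contains exactly two spinors $\chi^\alpha_i$ of dimension $\frac32$ and exactly four scalars of dimension 2:
$$\chi=\mathcal DW,\ \mathcal DC;\qquad\quad A=\mathcal D\mathcal DW,\ \mathcal D\mathcal DC,\ WN,\ C^2.\tag{2.8}$$
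These are independent. The linear parts of $\mathcal DW$ and $\mathcal D\mathcal DW$ are non-zero multiples of $X^{\alpha i}$ and $Y$. Modulo $T_W$, the flat anticommutator turns $\mathcal DC$ and $\mathcal D\mathcal DC$ into non-zero multiples of $\partial^{\alpha\beta}D^i_\beta\varphi$ and $\Box\varphi$. In particular $\dim\mathcal F^1=4$.

In a bilinear functional, move all derivatives onto $\sigma_2$. The possible operators are $\Box$, $C\mathcal D\mathcal D$, $W\mathcal D\mathcal D$, $\chi\mathcal D$ and $A$. Integrating by parts, we obtain a combination of the symmetric functionals
$$\langle\mathcal D^a\sigma_1\mathcal D_a\sigma_2\rangle,\quad\langle C\,\mathcal D\sigma_1\mathcal D\sigma_2\rangle,\quad\langle W\mathcal D\sigma_1\mathcal D\sigma_2\rangle,\quad\langle A\sigma_1\sigma_2\rangle\tag{2.9}$$
and the antisymmetric ones
$$B_\chi=\big\langle\chi\,(\sigma_1\mathcal D\sigma_2-\sigma_2\mathcal D\sigma_1)\big\rangle .$$
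So $\mathcal F^2$ has the basis $B_{\mathcal DW}$, $B_{\mathcal DC}$.

Now apply (2.2). The homogeneous terms cancel against the variation of the measure. Integration by parts gives, with non-zero constants,
$$s\langle\sigma WN\rangle\propto B_{\mathcal DW},\qquad s\langle\sigma C^2\rangle\propto B_{\mathcal DC},$$
$$s\langle WN\rangle\propto\langle\sigma\,\mathcal D\mathcal DW\rangle,\qquad s\langle C^2\rangle\propto\langle\sigma\,\mathcal D\mathcal DC\rangle .$$
The first line shows that $s$ maps $\mathcal F^1$ onto $\mathcal F^2$, with a two-dimensional kernel. The second line shows that this kernel consists of variations of counterterms. ∎

Finally, filter $(\mathcal C,\tilde d)$ by ghost number. By Lemmas 2 and 3, the first page contains only $\mathcal F^1$ in total degree 7 and only $\mathcal F^2$ in total degree 8. Both disappear on the next page by Lemma 4. We have proved the following.

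**Theorem 1.** *$H^7(\mathcal C,\tilde d)=H^8(\mathcal C,\tilde d)=0$. Hence for all $\alpha,\beta,\gamma,\delta$ there is a cocycle (1.4), and it is unique up to local counterterms.*

The theorem also holds in the quotient of $\mathcal C$ obtained by setting $W=0$. One deletes $T_W$ and all terms containing $W$ from the proofs.

The finite super-Weyl cocycle is obtained by setting $c=0$ and integrating along a ray:
$$\mathbf S(\sigma;E)=\int_0^1du\int_{M_6}\Omega_6^1(\sigma;e^{u\sigma}E).\tag{2.10}$$
Here $e^\sigma E$ denotes the transformed geometry, and $\sigma$ has compact support. The equation $s\Omega_6^1+d\Omega_5^2=0$ says that $\int\Omega^1_6$ is a closed one-form on the affine space of super-Weyl parameters. Its integral is independent of the path, so
$$\mathbf S(\sigma_1+\sigma_2;E)=\mathbf S(\sigma_1;e^{\sigma_2}E)+\mathbf S(\sigma_2;E).\tag{2.11}$$
This is the cocycle identity of [2].

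## 3. Euler term and superconformal-invariant operator

To find the Euler term it is enough to set $W=0$. In that case $Z$ can be written in closed form.

All curvatures of conformal superspace are expressed through $W$ [10]. For $W=0$ its gauge fields therefore form a flat $osp(8^*|2)$ connection. A super-Weyl transformation acts on this connection as a dilatation, combined with the special conformal and $S$-transformations that keep the dilatation connection zero. Their parameters are proportional to $\mathcal D_a\sigma$ and $\mathcal D^i_\alpha\sigma$. Including the ghosts, we obtain a $\tilde d$-flat connection
$$\tilde\omega+\sigma\mathbb D+\kappa+\vartheta .\tag{3.1}$$
Here $\mathbb D$ generates dilatations, $\kappa$ is the part along translations and special conformal generators, and $\vartheta$ is the odd part. Both $\kappa$ and $\vartheta$ are covariant, and they contain $\sigma$ only through its derivatives. By flatness, the even part of (3.1) is an $so(8)\oplus sl(2)$ connection with curvature $-\vartheta^2$.

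Let $\pm x_1,\pm x_2,\pm x_3,\pm b$ be the Chern roots of the vector representation of $so(8)$, with $b$ along $\mathbb D$. Let $\pm z$ be the roots of the isospin doublet, so that $c_2=-z^2$. Let $\hat p_1,\hat p_2$ be the first two elementary symmetric functions of $x_1^2,x_2^2,x_3^2,b^2$. For any constant $\mu$, the invariant polynomial
$$\hat I=I(c_2,\hat p_1,\hat p_2)-\mu\,b\,x_1x_2x_3\tag{3.2}$$
reduces to $I$ at $b=0$.

We choose $\mu$ so that $\hat I(\vartheta^2)=0$. In the defining $(8|2)$ representation, $\vartheta$ has an $8\times2$ block and a $2\times8$ block. The diagonal blocks of $\vartheta^2$ are their two products, so they have the same non-zero eigenvalues $\pm z$.

The eight-dimensional block is a *spinor* of the conformal algebra. For a suitable orientation its weights are $\frac12(\pm x_1\pm x_2\pm x_3\pm b)$ with an even number of minus signs. The spectrum $(z,-z,0,\dots,0)$ then means, up to the Weyl group, that
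$$x_1=x_2=x_3=b=z/2 .$$
At this point $\hat p_1=z^2$, $\hat p_2=\frac38z^4$ and $bx_1x_2x_3=\frac1{16}z^4$. Thus $\hat I(\vartheta^2)$ vanishes identically when
$$\mu=\tfrac23\big(\alpha-\beta+\gamma+\tfrac38\delta\big).\tag{3.3}$$

Apply the transgression formula first from $\tilde\omega$ to $\tilde\omega+\sigma\mathbb D$, and then to $\tilde\omega+\sigma\mathbb D+\kappa$. Writing $\hat I$ as a symmetric four-linear form, we get $\tilde dZ=I(\tilde R)$ with
$$Z=-4\sigma\int_0^1du\;\hat I(\mathbb D,R_u,R_u,R_u)-4\int_0^1du\;\hat I(\kappa,F_u,F_u,F_u),\tag{3.4}$$
where
$$R_u=\tilde R+u\,d\sigma\,\mathbb D,\qquad F_u=(1-u)R_1-u\,\vartheta^2-u(1-u)\kappa^2 .$$
Equations (1.4), (2.10) and (3.4) give the cocycle explicitly on every conformally flat superspace.

Now take $\sigma$ constant and $c=0$. Only the first term of (3.4) contributes to $\Omega_6^1$. Since $\hat p_1$ and $\hat p_2$ are even in $b$, the result is
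$$\Omega_6^1=\sigma\,\partial_b\hat I\big|_{b=0}(R)=-\mu\,\sigma\,\mathrm{Pf}(R),\tag{3.5}$$
up to the fixed factor relating curvatures to Chern roots. Here $\mathrm{Pf}(R)=x_1x_2x_3$ is the Euler form.

Consider any cocycle with the same $I$. By Theorem 1 for $W=0$, its restriction differs from (3.4) by $\tilde dZ'$. A constant $\sigma$ leaves dimensionless covariant forms invariant. So (3.5) changes only by the exterior derivative of a covariant five-form.

On a conformally flat bosonic background the type B anomalies vanish. Hence $\mu$ is the Euler coefficient of every cocycle with polynomial $I$. In the normalisation of [11], $a=1$ for the free $(2,0)$ tensor multiplet. That multiplet has $(\alpha,\beta,\gamma,\delta)=(1,\frac12,\frac18,-\frac12)$, so $\mu=\frac7{24}$. Therefore $a=\frac{24}7\mu$.

**Theorem 2.** *Every cocycle (1.4) has*
$$a=\tfrac{16}7(\alpha-\beta+\gamma)+\tfrac67\delta .$$
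*In particular the Euler anomaly has an off-shell supersymmetric completion, and any such cocycle has non-zero 't Hooft anomalies.*

The derivation uses no tensor branch, and free fields enter only through the overall normalisation. As a check, it gives the known values $a=\frac{11}{210}$ and $a=\frac{199}{210}$ for the hypermultiplet and the $(1,0)$ tensor multiplet [11].

We turn to the operator. The analogue of $\Delta_d$ in (1.1) is a covariant, self-adjoint, super-Weyl invariant operator from scalars of weight 0 to scalars of weight 2 that annihilates constants. Its bilinear form must be a combination of the first three functionals in (2.9).

The first functional cannot occur. In flat superspace it gives $\Box$, and in six dimensions $\Box$ is conformally covariant on weight 2 but not on weight 0.

The third functional is invariant, because $W$ and the spinor derivative of a weight-zero scalar both transform homogeneously.

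The second functional is then excluded by (2.2). Under a transformation with parameter $\sigma'$, its operator acquires the non-zero second-order part $(\mathcal D\mathcal D\sigma')\,\mathcal D\mathcal D$.

Finally, a cocycle that is a covariant full superspace integral, as in [2], has its infinitesimal part in the kernel of $s$ on $\mathcal F^1$. By Lemma 4 it is a coboundary.

**Theorem 3.** *Up to a factor, the only operator of this type is*
$$\Delta^{\rm SUSY}\sigma=\mathcal D^i_\alpha\big(W^{\alpha\beta}\mathcal D_{\beta i}\sigma\big).\tag{3.6}$$
*Every cocycle of the form $\langle\frac12\sigma\Delta\sigma+\sigma A\rangle$ with unconstrained $\sigma$ is the variation of a local counterterm.*

The Liouville form of [1,2] therefore cannot carry the six-dimensional super-Weyl anomaly with unconstrained parameter. Its place is taken by (2.10).

We end with the scope of these results. Uniqueness holds among cocycles whose Lorentz and $SU(2)$ part has the usual descent form (1.4). For $W\ne0$, the form $Z$ is the solution of a finite linear system whose solvability is Theorem 1; we have not expanded it in components. Uniqueness implies that the type B coefficients are also universal linear functions of $\alpha,\beta,\gamma,\delta$. This is the hypothesis from which they were fitted in [20], and we have not recomputed them.

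## References

[1] D.R. Karakhanyan, R.P. Manvelyan, R.L. Mkrtchyan, hep-th/9411068.

[2] R.P. Manvelyan, hep-th/9512045.

[3] L. Bonora, P. Pasti, M. Tonin, Nucl. Phys. B252 (1985) 458; I.L. Buchbinder, S.M. Kuzenko, Phys. Lett. B202 (1988) 233.

[4] L. Bonora, S. Giaccari, arXiv:1305.7116.

[5] D. Butter, S.M. Kuzenko, arXiv:1307.1290.

[6] D. Butter, B. de Wit, S.M. Kuzenko, I. Lodato, arXiv:1307.6546; S.M. Kuzenko, arXiv:1307.7586.

[7] S.M. Kuzenko, arXiv:2611.07547.

[8] C. Imbimbo, D. Rovere, A. Warman, arXiv:2311.05684; C. Imbimbo, L. Porro, arXiv:2507.16505.

[9] R. Manvelyan, W. Rühl, hep-th/0305138.

[10] D. Butter, S.M. Kuzenko, J. Novak, S. Theisen, arXiv:1606.02921; D. Butter, J. Novak, G. Tartaglino-Mazzucchelli, arXiv:1701.08163.

[11] C. Córdova, T.T. Dumitrescu, K. Intriligator, arXiv:1506.03807 and arXiv:1912.13475.

[12] L. Bonora, P. Pasti, M. Tonin, Nucl. Phys. B286 (1987) 150.

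[13] M. Cederwall, B.E.W. Nilsson, D. Tsimpis, hep-th/0110069; M.V. Movshev, A. Schwarz, R. Xu, arXiv:1106.0335.

[14] I. Saberi, B.R. Williams, arXiv:2106.15639; F. Hahner, S. Raghavendran, I. Saberi, B.R. Williams, arXiv:2410.08176.

[15] I.M. Gelfand, D.B. Fuks, Izv. Akad. Nauk SSSR Ser. Mat. 34 (1970) 322.

[16] G. Aminov, C. Csáki, O. Telem, S. Yankielowicz, arXiv:2601.18892.

[17] W.D. Linch III, G. Tartaglino-Mazzucchelli, arXiv:1204.4195; S.M. Kuzenko, U. Lindström, E.S.N. Raptakis, G. Tartaglino-Mazzucchelli, arXiv:2012.08159, Section 2 and Appendix D.

[18] R. Bott, Ann. Math. 66 (1957) 203.

[19] I.B. Penkov, Invent. Math. 71 (1983) 501.

[20] M. Beccaria, A.A. Tseytlin, arXiv:1510.02685; S. Yankielowicz, Y. Zhou, arXiv:1702.03518.
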